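\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\D}{\mathcal{T}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\du}{\dot u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A Short Proof of Global Existence for the 2D Compressible
Navier--Stokes Equations with Large Bulk Viscosity and Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Xiong proved that on the two-dimensional torus any bounded
nonnegative density and any $H^1$ velocity generate a global, exponentially
decaying weak solution of the compressible Navier--Stokes equations, once the
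bulk viscosity is large enough. We give a short proof of this theorem.
One transport identity for Jacobians yields both estimates for the material
derivative. One application of Gr\"onwall's inequality covers the initial
layer and the decay together. The density is then bounded by a maximum
principle. The incompressible limit for initial velocities with nonzero
divergence follows from the same estimates.

\medskip\noindent\textbf{Keywords:} Compressible Navier--Stokes equations;
Large bulk viscosity; Vacuum; Wente's inequality; Incompressible limit
\end{abstract}

\section{Introduction and main results}

On the torus $\T=\mathbb R^2/\mathbb Z^2$, a viscous barotropic fluid with
density $\rho\ge0$ and velocity $u=(u^1,u^2)$ obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
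\end{cases}
\end{equation}
The pressure is $P=\rho^\gamma$ with $\gamma>1$. The viscosities are constants
with $\mu>0$ and $\mu+\lambda\ge0$, so that $\nu:=2\mu+\lambda\ge\mu$.
Mass and momentum are conserved. As in \cite{DM,LX}, we normalize them by a
scaling and a Galilean transformation:
\begin{equation}\label{norm}
\int_{\T}\rho_0\,dx=1,\qquad \int_{\T}\rho_0u_0\,dx=0 .
\end{equation}

Away from vacuum, regular solutions exist for a short time \cite{SS,So,Va},
and for all time near an equilibrium \cite{MN}. Global weak solutions were
constructed by Hoff \cite{Ho} for small discontinuous data, and by Lions
\cite{Li} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} for data of finite
energy. For $\rho_0\in L^\infty$ and $u_0\in H^1$, Desjardins \cite{De}
obtained solutions with bounded density on a short time interval.
Danchin--Mucha \cite{DM} made this result global on $\T$ for large $\nu$, under
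the restriction $\|\dv u_0\|_{L^2}=O(\nu^{-1/2})$, and Danchin--Wang \cite{DW}
showed that those solutions decay at a rate of order $1/\nu$.
Lei--Xiong \cite{LX} removed the restriction on $\dv u_0$. Other domains are
treated in \cite{LL,LX2,WWZ}. Our purpose is to give a simpler proof of the
main theorem of \cite{LX}.

We write $\bar f=\int f=\int_{\T}f\,dx$ and $\|f\|_q=\|f\|_{L^q(\T)}$, and
\[
\na^\perp=(-\pa_2,\pa_1),\qquad \curl u=\na^\perp\cdot u,\qquad
\dot f=f_t+u\cdot\na f .
\]
The size of the data is measured by
\[
R=\|\rho_0\|_\infty\ge1,\qquad
E_0=\int\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big).
\]

\begin{definition}
A global weak solution is a pair $(\rho,u)$ that satisfies \eqref{ns},
including the initial condition, against all test functions in
$C_c^\infty(\T\times[0,\infty))$.
\end{definition}

\begin{theorem}\label{th1}
Let $0\le\rho_0\in L^\infty$ and $u_0\in H^1$ satisfy \eqref{norm}. There are
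positive constants $K_0=K_0(\gamma,\mu,R)$ and $M_0=M_0(\gamma,\mu,R,E_0)$ such
that, for
\[
\nu\ge\nu_1:=M_0(1+\|\na u_0\|_2),
\]
problem \eqref{ns} has a global weak solution with
\begin{equation}\label{rho}
\tfrac12\operatorname{ess\,inf}\rho_0\le\rho\le2\|\rho_0\|_\infty
\quad\text{in }\T\times[0,\infty)
\end{equation}
and, for all $T<\infty$ and $1\le q<\infty$,
\begin{equation}\label{reg}
\begin{gathered}
\rho\in C([0,\infty);L^q),\qquad u\in L^\infty(0,T;H^1),\\
t^{1/2}u_t\in L^2(0,T;L^2),\qquad t^{1/2}\na u\in L^\infty(0,T;L^q).
\end{gathered}
\end{equation}
Moreover, with $\alpha_0=K_0/\nu$, for all $1\le s<\infty$ and $t\ge1$,
\begin{equation}\label{decay}
\|\rho-1\|_s^s\le Ce^{-2\alpha_0t},\qquad
\|\curl u\|_2^2+\nu\|\dv u\|_2^2+\|\sqrt\rho\,\du\|_2^2\le Ce^{-\alpha_0t},
\end{equation}
where $C$ depends only on $s,\gamma,\mu,R$ and $E_0$.
\end{theorem}

The estimates behind Theorem \ref{th1} are uniform in $\nu$, and so they also
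give the incompressible limit.

\begin{theorem}\label{th2}
Fix the data, and let $(\rho^\nu,u^\nu)$, $\nu\ge\nu_1$, be the solutions
constructed in Theorem \ref{th1}. Then $\dv u^\nu=O(\nu^{-1/2})$ in
$L^2(0,\infty;L^2)\cap L^\infty(\delta,\infty;L^2)$ for each $\delta>0$.
Along a sequence $\nu\to\infty$, $(\rho^\nu,u^\nu)$ converges in
$L^2_{\rm loc}(\T\times(0,\infty))$ to a solution of
\begin{equation}\label{ins}
\rho_t+\dv(\rho u)=0,\qquad
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u+\na\pi=0,\qquad \dv u=0 .
\end{equation}
It satisfies \eqref{rho}, $\rho\in C([0,\infty);L^q)$ for $q<\infty$,
$u\in L^2(0,\infty;H^1)$, and, for all $T<\infty$,
\begin{equation}\label{ireg}
\begin{gathered}
t^{1/2}\na u,\ t\na^2u,\ t\na\pi,\ t^{3/2}\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
t^{1/2}\na^2u,\ t^{1/2}\na\pi,\ t\sqrt\rho\,u_t,\ t^{3/2}\na u_t\in L^2(0,T;L^2).
\end{gathered}
\end{equation}
Furthermore $\rho(0)=\rho_0$, and $\int\rho u\cdot\psi\to\int\rho_0u_0\cdot\psi$
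as $t\to0$ for every smooth divergence-free $\psi$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} contains all of \cite[Theorem 1.1]{LX}, where the upper bound
for $\rho$ is $2R+2((\gamma-1)E_0)^{1/\gamma}$ and the dependence of $\nu_1$ on
$\|\na u_0\|_2$ is not specified. For well-prepared data, the lower bound in
\eqref{rho} is in \cite{DW}. Theorem \ref{th2} is the part of
\cite[Theorem 1.2]{LX} that concerns general $u_0$; the case $\dv u_0=0$ goes
back to \cite{DM}. We do not reprove the further results of \cite{LX} on
divergence-free data or on strong and classical solutions.
\end{remark}

Let us describe the proof and what it owes to earlier work. Everything is
expressed through the effective viscous flux $G=\nu\dv u-(P-\bar P)$ of
\cite{Ho,Li}.

\emph{Estimates for $\du$.} We use the two multipliers of Hoff \cite{Ho}.
The Jacobian in the first estimate was exploited by Perepelitsa \cite{Pe} and
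Huang--Li \cite{HL}, through Hardy--BMO duality \cite{CLMS}. To make the second
estimate uniform in $\nu$, Lei--Xiong correct the energy by
$\int G\,\pa_iu^j\pa_ju^i$, a device also used for incompressible flows
\cite{LSZ}. We keep the multipliers, but write all first derivatives as
Jacobians and correct by $\int G\det\na u$. Each commutator is then read off
from the single identity \eqref{lie}, and is bounded by Wente's inequality
\cite{We}, for which a short Fourier proof is included.

\emph{Decay.} In \cite{LX,DW} the pressure is controlled by testing the
momentum equation with $\na\Delta^{-1}(\rho-1)$. In \cite{LX} the uniform bounds
come first, and the decay is derived afterwards at each of three levels.
Here $P-\bar P=\nu\dv u-G$ is bounded directly by the dissipation, so no further
test function is needed. (A pressure term of this size also occurs in the
dissipation of \cite{DM}.) With a shifted time weight, one estimate then gives
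the regularity at $t=0$, the uniformity in $\nu$ for $t>0$, and the decay.
Shifted weights serve another purpose in \cite{XZ}.

\emph{Density.} The pressure term has the good sign in the evolution of every
$\int\rho^k$ with $|k|\ge2$. It therefore suffices to show
$\int_0^\infty\|G\|_\infty\,dt=o(\nu)$, which takes one use of the
Cauchy--Schwarz inequality. This replaces the two applications of Zlotnik's
lemma in \cite{LX}.

\emph{Construction.} We approximate by $H^2$ solutions with positive density.
Only one higher order estimate is then required, a logarithmic one in the
manner of \cite{HLX,HL}. The compactness argument is that of \cite{Li,FNP}.

Section 2 lists the tools. Section 3 contains the uniform estimates and the
density bound, Section 4 the continuation argument, and Section 5 the passages
to the limit.

\section{Preliminaries}

The local theory we need is classical \cite{SS,So,Va}; for its formulation on
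$\T$ see \cite[Lemma 2.1]{HL}.

\begin{lemma}\label{local}
Let $\rho_0,u_0\in H^2$ and $\min\rho_0>0$. There is $T>0$, depending on the
data only through $\|(\rho_0,u_0)\|_{H^2}$ and $\min\rho_0$, such that
\eqref{ns} has a unique solution with $\rho>0$ and
\[
\rho,u\in C([0,T];H^2),\quad \rho_t\in C([0,T];H^1),\quad
u\in L^2(0,T;H^3),\quad u_t\in L^2(0,T;H^1).
\]
\end{lemma}

We call these \emph{regular solutions}. For rough densities we use the
renormalization property of DiPerna--Lions \cite{DL}; see also \cite{Li,FNP}.

\begin{lemma}\label{renorm}
Let $0\le\rho\in L^\infty(\T\times(0,T))$ solve $\rho_t+\dv(\rho u)=0$ with
$u\in L^2(0,T;H^1)$. Then $\rho\in C([0,T];L^q)$ for all $q<\infty$, and
\[
\frac d{dt}\int\rho\log\rho=-\int\rho\dv u,\qquad
\frac d{dt}\int\rho^2=-\int\rho^2\dv u .
\]
\end{lemma}

Besides the Poincar\'e and Sobolev inequalities and the identity
$\|\na v\|_2^2=\|\dv v\|_2^2+\|\curl v\|_2^2$, we use the following standard
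estimates, in which $1<q<\infty$:
\begin{gather}
\|\na v\|_q\le C(\|\dv v\|_q+\|\curl v\|_q),\qquad
\|\na f\|_q+\|\na g\|_q\le C\|\na f+\na^\perp g\|_q,\label{cz}\\
\|f-\bar f\|_4^2\le C\|f\|_2\|\na f\|_2,\qquad
\|\na f\|_4^2\le C\|f\|_\infty\|\na^2f\|_2,\label{gn}\\
\|\na v\|_\infty\le C(1+\|\dv v\|_\infty+\|\curl v\|_\infty)
\log(e+\|\na^2v\|_4).\label{bkm}
\end{gather}
They are the Calder\'on--Zygmund, Gagliardo--Nirenberg and Beale--Kato--Majda
inequalities (for the last see \cite{BKM,HLX}). If $0\le\rho\le2R$,
$\int\rho=1$ and $\int\rho f=0$, then $\bar f=\int\rho(\bar f-f)$, and hence
\begin{equation}\label{poin}
\|f\|_q\le C(q,R)\|\na f\|_2\qquad(q<\infty).
\end{equation}

Finally, we introduce the Jacobian and the conservative transport operator,
\[
\{f,g\}=\pa_1f\,\pa_2g-\pa_2f\,\pa_1g,\qquad
\D f=f_t+\dv(fu)=\dot f+f\dv u .
\]
Note that $\frac d{dt}\int f=\int\D f$ and $\D(fg)=\dot fg+f\,\D g$.
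Both parts of the next lemma are classical.

\begin{lemma}\label{jac}
{\rm (i)} For smooth $u$, $f$ and $g$,
\begin{gather}
\D\{f,g\}=\{\dot f,g\}+\{f,\dot g\},\label{lie}\\
\D\pa_1f=\pa_1\dot f+\{f,u^2\},\qquad \D\pa_2f=\pa_2\dot f-\{f,u^1\}.\label{comm}
\end{gather}
{\rm (ii)} For $f,g\in H^1$ and $h\in H^2$,
\begin{equation}\label{wente}
\Big|\int f\{g,h\}\Big|\le C\|\na f\|_2\|\na g\|_2\|\na h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) By the Leibniz rule, the right side of \eqref{lie} is the material
derivative of $\{f,g\}$ plus $\sum_k(\{u^k,g\}\pa_kf+\{f,u^k\}\pa_kg)$.
Expanding this sum gives $\{f,g\}\dv u$. The identity is local, so we may take
$g=x_2$ or $g=x_1$. Since $\dot x_j=u^j$, this gives \eqref{comm}.

(ii) By density we may assume that $f,g,h$ are trigonometric polynomials.
The integral is at most
$4\pi^2\sum_{k+l+m=0}|k\wedge l|\,|\hat f_k\hat g_l\hat h_m|$, and in this sum
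$|k\wedge l|=|l\wedge m|=|m\wedge k|$. By symmetry it suffices to treat the
terms in which $|m|$ is the largest of the three lengths. Put
$a_k=|k||\hat f_k|$, $b_l=|l||\hat g_l|$ and $c_m=|m||\hat h_m|$. Since
$|k\wedge l|\le|k||l|$, these terms add up to at most
\[
\sum_{m\ne0}\sum_{|k|\le|m|}a_kb_{-k-m}\frac{c_m}{|m|}
\le\Big(\sum_{k,m}a_k^2b_{-k-m}^2\Big)^{1/2}
\Big(\sum_{m\ne0}\sum_{|k|\le|m|}\frac{c_m^2}{|m|^2}\Big)^{1/2}
\le3\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2},
\]
because at most $9|m|^2$ lattice points satisfy $|k|\le|m|$.
\end{proof}

\section{A priori estimates I: upper bound of the density}

In this section $R\ge1$ and $E_0$ are given numbers, $\nu\ge\max\{1,\mu\}$, and
$(\rho,u)$ is a regular solution on $[0,T]$ satisfying \eqref{norm} and
\begin{equation}\label{boot}
\rho_0\le R,\qquad E(0)\le E_0,\qquad \rho\le2R\ \text{ on }\T\times[0,T].
\end{equation}
Here $E$ is the relative energy,
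\[
E=\int\Big(\frac12\rho|u|^2+H(\rho)\Big),\qquad
H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}.
\]
Positive constants denoted by $c$, $C$, $C_1$ or $K$ depend only on
$\gamma,\mu,R$. Those denoted by $M$ may also depend on $E_0$.
None depends on $\nu$, $T$, $\min\rho_0$ or $\|\na u_0\|_2$.

We set
\begin{gather*}
\theta=\dv u,\qquad \omega=\curl u,\qquad p=P-\bar P,\qquad G=\nu\theta-p,\qquad
\Phi=\frac{G^2}\nu+\mu\omega^2,\\
W=\int(\nu\theta^2+\mu\omega^2),\qquad A^2=\int\Phi,\qquad
B^2=\int\rho|\du|^2,\qquad J=\int G\{u^1,u^2\}.
\end{gather*}
The functions $G$, $\omega$ and $p$ have mean zero, and $|p|\le C$.
The momentum equation and the energy identity read
\begin{gather}
\rho\du=\na G+\mu\na^\perp\omega,\label{mom}\\
E'+W=0,\qquad\text{so that}\quad\int_0^TW\,dt\le E_0.\label{energy}
\end{gather}
Since $\int\rho u=\int\rho\du=0$, inequality \eqref{poin} applies to $u$ and
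to $\du$.

From \eqref{comm} and $\D P=(1-\gamma)P\theta$ we get
\begin{equation}\label{kin}
\D\omega=\curl\du,\qquad b:=\D\theta=\dv\du+2\{u^1,u^2\},\qquad \D G=\nu b-r,
\end{equation}
where $r=\D p=(1-\gamma)(P\theta-\int P\theta)-\bar P\theta$.
For regular solutions these identities hold almost everywhere, as one sees by
approximating $u$ with smooth fields.

\begin{lemma}\label{static}
At almost every time,
\begin{gather}
\|G\|_{H^1}+\|\omega\|_{H^1}\le CB,\qquad
\|\na G\|_4+\|\na\omega\|_4\le C\|\na\du\|_2,\label{ell}\\
\|\Phi\|_2\le CAB,\qquad |J|\le CBW,\qquad
\|\na u\|_2^2+\|r\|_2^2\le CW,\label{quad}\\
\|\rho-1\|_2^2\le CE,\qquad W\le2A^2+C\min\{1,E\},\label{equiv}\\
E+A^2\le C(W+\|p\|_2^2),\qquad \|p\|_2^2\le C\min\{1,\nu W+B^2\}.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{ell} follows from \eqref{mom}, \eqref{cz} and \eqref{poin}.
The last bound in \eqref{quad} is immediate from $\nu\ge1$, and the first two
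follow from \eqref{ell} by \eqref{gn} and \eqref{wente}.

On $[0,2R]$ the function $H(\rho)$ is comparable to $(\rho-1)^2$. Also
\[
\|\rho-1\|_2^2\le\int(\rho-1)(\rho^\gamma-1)=\int(\rho-1)p,\qquad
\|p\|_2\le\|P-1\|_2\le C\|\rho-1\|_2 .
\]
Thus $\int H(\rho)$, $\|\rho-1\|_2^2$ and $\|p\|_2^2$ are comparable.
The relation $G=\nu\theta-p$ gives
\[
W\le2A^2+2\|p\|_2^2,\qquad A^2\le2W+2\|p\|_2^2,\qquad
\|p\|_2^2\le2\nu W+2\|G\|_2^2 .
\]
Together with \eqref{ell} and $\int\rho|u|^2\le CW$, which comes from
\eqref{poin}, these prove \eqref{equiv} and \eqref{coer}.
\end{proof}

We use the time weights
\[
\tau(t)=\min\{1,t\},\qquad \sigma(t)=\tau(t)+\varepsilon,\qquad
\varepsilon=\frac1{1+W(0)} .
\]
Thus $\tau\le\sigma\le2$, and $\sigma'=\tau'$ is the indicator function of
$(0,1)$.

\begin{lemma}\label{first}
There is $K\in(0,1]$ such that, with $\alpha=K/\nu$,
\begin{equation}\label{est1}
\sup_{0\le t\le T}e^{\alpha t}(E+\sigma A^2+\sigma W)
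+\int_0^Te^{\alpha t}(W+\sigma B^2)\,dt\le M .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{mom} by $\du$ gives $B^2=-\int(G\dv\du+\mu\omega\curl\du)$.
Since $\D(f^2)=2f\,\D f-f^2\theta$, we obtain from \eqref{kin}
\[
(A^2)'=\int\Big(\frac2\nu G\,\D G+2\mu\omega\,\D\omega-\Phi\theta\Big)
=-2B^2+4J-\int\Big(\frac2\nu Gr+\Phi\theta\Big).
\]
By \eqref{ell}--\eqref{equiv}, the terms after $-2B^2$ are bounded by
$CBW^{1/2}(1+A)$. Hence
\[
(A^2)'+B^2\le CW(1+A^2).
\]
Let $Y=C_1E+\sigma A^2$. By \eqref{coer}, $\sigma'A^2\le CW+C\sigma'$.
So, by \eqref{energy}, we can fix $C_1\ge1$ so large that
\[
Y'+W+\sigma B^2\le CWY+C\sigma' .
\]
Next, \eqref{coer} gives $Y\le C(W+1)$ for $t<1$, and $Y\le C\nu(W+B^2)$ for
$t>1$, where $\sigma\ge1$. Therefore
$\alpha Y\le\frac12(W+\sigma B^2)+C\sigma'$ if $K$ is small, and
\[
(e^{\alpha t}Y)'+\tfrac12e^{\alpha t}(W+\sigma B^2)\le CWe^{\alpha t}Y+C\sigma' .
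\]
The choice of $\varepsilon$ and \eqref{coer} give $Y(0)\le M$. Gr\"onwall's
inequality and \eqref{energy} now yield \eqref{est1}, since $\sigma W\le CY$ by
\eqref{equiv}.
\end{proof}

\begin{lemma}\label{second}
With the same $\alpha$,
\begin{equation}\label{est2}
\sup_{0\le t\le T}e^{\alpha t}\tau\sigma B^2
+\int_0^Te^{\alpha t}\tau\sigma\|\na\du\|_2^2\,dt\le M .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\D$ to \eqref{mom}. By $\D\rho=0$ and \eqref{comm},
\[
\rho\ddot u=\na\dot G+\mu\na^\perp\dot\omega+Q,\qquad
Q=\big(\{G,u^2\}+\mu\{\omega,u^1\},\ \mu\{\omega,u^2\}-\{G,u^1\}\big).
\]
For a regular solution this holds in $L^2(0,T;H^{-1})$, and
$\du\in C([0,T];L^2)\cap L^2(0,T;H^1)$. We may thus test with $\du$, which gives
\[
\tfrac12(B^2)'=-\int\dot G\dv\du-\mu\int\dot\omega\curl\du+\int Q\cdot\du .
\]
On the other hand, by \eqref{lie},
\[
J'=\int\dot G\{u^1,u^2\}+\int G\big(\{\du^1,u^2\}+\{u^1,\du^2\}\big).
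\]
In $\frac12(B^2)'-2J'$ the terms containing $\dot G$ combine to
$-\int\dot G\,b$. By \eqref{kin} we have $\dot G=\nu b-r-G\theta$ and
$\dot\omega=\curl\du-\omega\theta$. Hence, with
$D^2=\nu\|b\|_2^2+\mu\|\curl\du\|_2^2$,
\begin{equation}\label{id2}
\big(\tfrac12B^2-2J\big)'+D^2=\int(r+G\theta)b+\mu\int\omega\theta\curl\du+I,
\end{equation}
where $I=\int Q\cdot\du-2\int G(\{\du^1,u^2\}+\{u^1,\du^2\})$.

Put $N=(1+A)B+W^{1/2}$. Each term of $I$ has the form \eqref{wente}, so
\[
|I|\le CB\|\na u\|_2\|\na\du\|_2\le CN\|\na\du\|_2 .
\]
Squaring $G=\nu\theta-p$ shows that $\nu\theta^2\le G^2/\nu+2|p\theta|$. Thus
$\theta^2$, $\omega^2$, $|G\theta|$ and $|\omega\theta|$ are all bounded
pointwise by $C(\Phi+|\theta|)$. By \eqref{quad} and \eqref{cz},
\[
\|r\|_2+\|G\theta\|_2+\|\omega\theta\|_2+\|\na u\|_4^2\le CN .
\]
Since $\dv\du=b-2\{u^1,u^2\}$, it follows that $\|\na\du\|_2\le C(D+N)$.
The right side of \eqref{id2} is therefore at most $CN(D+N)$, and
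\begin{equation}\label{ineq2}
\big(\tfrac12B^2-2J\big)'+c\|\na\du\|_2^2\le CN^2\le C(1+A^2)B^2+CW .
\end{equation}

Multiply \eqref{ineq2} by $\eta=e^{\alpha t}\tau\sigma$ and integrate in time.
We have $\eta(0)=0$ and $0\le\eta'\le3e^{\alpha t}\sigma$. Moreover
$|J|\le CBW$, and $\tau A^2+e^{\alpha t}\sigma W\le M$ by \eqref{est1}. Hence
\begin{gather*}
\eta'(B^2+|J|)+\eta\big((1+A^2)B^2+W\big)\le Me^{\alpha t}(\sigma B^2+W),\\
2\eta|J|\le\tfrac14\eta B^2+Ce^{\alpha t}(\sigma W)^2\le\tfrac14\eta B^2+M .
\end{gather*}
The time integral of the first line is bounded by \eqref{est1}, and
\eqref{est2} follows.
\end{proof}

\begin{lemma}\label{density}
There is $M_0=M_0(\gamma,\mu,R,E_0)\ge\max\{1,\mu\}$ such that
$\nu\ge M_0(1+\|\na u_0\|_2)$ implies
\begin{equation}\label{improve}
\tfrac23\min\rho_0\le\rho\le\tfrac32R\quad\text{on }\T\times[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By Sobolev's inequality, interpolation and \eqref{ell},
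\[
\|G\|_\infty^2\le C\|\na G\|_{8/3}^2\le C\|\na G\|_2\|\na G\|_4
\le CB\|\na\du\|_2 .
\]
So $\int_0^Te^{\alpha t}\sigma\tau^{1/2}\|G\|_\infty^2\,dt\le M$ by
\eqref{est1} and \eqref{est2}. The Cauchy--Schwarz inequality gives
\[
\Big(\int_0^T\|G\|_\infty\,dt\Big)^2
\le M\int_0^\infty\frac{e^{-\alpha t}}{\sigma\tau^{1/2}}\,dt
\le M\Big(\frac\pi{\sqrt\varepsilon}+\frac1\alpha\Big)
\le M\nu(1+\|\na u_0\|_2),
\]
where we used $W(0)\le\nu\|\na u_0\|_2^2$. Thus
$\Lambda:=\nu^{-1}\int_0^T\|G\|_\infty\,dt\le\log\frac32$ if $M_0$ is large.

Let $|k|\ge2$. The integral
$\int\rho^kp=\int(P^{k/\gamma}-\bar P^{k/\gamma})(P-\bar P)$ has the sign of
$k$, which is also the sign of $k-1$. The continuity equation therefore gives
\[
\frac d{dt}\int\rho^k=-\frac{k-1}\nu\int\rho^k(G+p)
\le\frac{|k-1|}\nu\|G\|_\infty\int\rho^k .
\]
Hence $\int\rho^k\le e^{|k-1|\Lambda}\int\rho_0^k$. Taking $|k|$-th roots and
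letting $k\to\pm\infty$, we find
$e^{-\Lambda}\min\rho_0\le\rho\le e^\Lambda\max\rho_0$.
\end{proof}

\section{A priori estimates II: higher order estimates}

A single further estimate shows that regular solutions are global.

\begin{lemma}\label{global}
Let $\rho_0,u_0\in H^2$ satisfy \eqref{norm}, $0<\rho_0\le R$ and $E(0)\le E_0$,
and let $\nu\ge M_0(1+\|\na u_0\|_2)$. Then the regular solution exists for all
time, and \eqref{est1}, \eqref{est2}, \eqref{improve} hold for every $T$.
\end{lemma}

\begin{proof}
Let $[0,T^*)$ be the maximal interval of existence. The density is continuous,
and \eqref{improve} is strictly stronger than the bound $\rho\le2R$ in
\eqref{boot}. So the estimates of Section 3 hold for all $T<T^*$.

Suppose that $T^*<\infty$. We work on $[T^*/2,T^*)$ and let $C$ depend on
$\nu$, $T^*$ and the data. On this interval $\rho^{\pm1}$, $W$ and $B$ are
bounded, and $h=1+\|\na\du\|_2$ is square integrable. Put
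$Z=e+\|\na^2\rho\|_2$. By \eqref{gn}, $\|\na\rho\|_4^2\le CZ$. From
$\nu\theta=G+p$, \eqref{ell}, \eqref{cz}, \eqref{mom} and \eqref{poin} we get
\begin{gather*}
\|\theta\|_\infty+\|\omega\|_\infty\le Ch,\qquad
\|\na^2u\|_4\le C(h+\|\na\rho\|_4)\le ChZ^{1/2},\\
\|\na^2\theta\|_2\le C(\|\na(\rho\du)\|_2+\|\na^2P\|_2)\le ChZ .
\end{gather*}
Then \eqref{bkm} gives $\|\na u\|_\infty\le Ch\log(e+ChZ)\le Ch^2\log Z$.
The usual $H^2$ estimate for the continuity equation now yields
\[
Z'\le C\big(\|\na u\|_\infty Z+\|\na^2u\|_4\|\na\rho\|_4+\|\na^2\theta\|_2\big)
\le Ch^2Z\log Z .
\]
Hence $Z$ is bounded, and so is $\|u\|_{H^2}\le C(B+\|\na\rho\|_2)$.
Lemma \ref{local} then extends the solution beyond $T^*$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

For the solutions of Lemma \ref{global}, \eqref{cz}, \eqref{poin} and
\eqref{ell} give, for $2\le q<\infty$ and uniformly in $\nu$,
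\begin{equation}\label{ut}
\begin{gathered}
\|\na u\|_q\le C_q(1+B),\\
\|u_t\|_2\le\|\du\|_2+\|u\|_4\|\na u\|_4\le C\|\na\du\|_2+CW^{1/2}(1+B).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. Approximation.} Fix $\nu\ge\nu_1$. With a standard mollifier
$j_n$, set
\[
\rho_0^n=\Big(1-\frac1n\Big)j_n*\rho_0+\frac1n,\qquad
u_0^n=j_n*u_0-\int\rho_0^n\,(j_n*u_0).
\]
These data are smooth, satisfy \eqref{norm}, and converge to $(\rho_0,u_0)$ in
$L^q\times H^1$ for all $q<\infty$. Moreover
$\max\{1/n,\operatorname{ess\,inf}\rho_0\}\le\rho_0^n\le R$ and
$\|\na u_0^n\|_2\le\|\na u_0\|_2$. Their relative energies tend to
$E_0-\frac1{\gamma-1}<E_0$. So for large $n$, Lemma \ref{global} provides global
regular solutions $(\rho^n,u^n)$.

For all of them $\sigma\ge(1+\nu\|\na u_0\|_2^2)^{-1}$. By \eqref{est1},
\eqref{est2} and \eqref{ut}, the norms in \eqref{reg} are bounded independently
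of $n$, and $G^n$ is bounded in $L^2(0,T;H^1)$. Also $\rho^n_t$ is bounded in
$L^\infty(0,T;H^{-1})$. By the Arzel\`a--Ascoli theorem, along a subsequence and
for all $0<\delta<T$,
\begin{equation}\label{conv}
\begin{aligned}
&\rho^n\to\rho&&\text{in }C([0,T];H^{-1})
\text{ and weakly-$*$ in }L^\infty(\T\times(0,T)),\\
&u^n\to u&&\text{in }C([\delta,T];L^2)\text{ and weakly in }L^2(0,T;H^1).
\end{aligned}
\end{equation}
The bound in $L^\infty(0,T;H^1)$ then gives $u^n\to u$ in $L^2(\T\times(0,T))$.
Thus $\rho^nu^n$ and $\rho^nu^n\otimes u^n$ converge weakly to $\rho u$ and
$\rho u\otimes u$. In particular the continuity equation holds in the limit,
and Lemma \ref{renorm} applies to $\rho$.

\emph{Step 2. Strong convergence of the density.} Write $P=\rho^\gamma$ and
$\theta=\dv u$ for the limit, and let
$S_n(t)=\int(\rho^n\log\rho^n-\rho\log\rho)$. By Lemma \ref{renorm},
\[
S_n(T)-S_n(0)=-\int_0^T\!\!\int(\rho^n-\rho)\theta^n
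-\int_0^T\!\!\int\rho(\theta^n-\theta).
\]
Insert $\nu\theta^n=G^n+P^n-\overline{P^n}$ in the first integral and use
$\int(\rho^n-\rho)=0$. This gives
\begin{multline*}
\int_0^T\!\!\int(\rho^n-\rho)(P^n-P)+\nu S_n(T)\\
=\nu S_n(0)-\int_0^T\!\!\int(\rho^n-\rho)(G^n+P)
-\nu\int_0^T\!\!\int\rho(\theta^n-\theta).
\end{multline*}
The right side tends to zero, by \eqref{conv} and the bound for $G^n$ in
$L^2(0,T;H^1)$. By convexity, $\liminf S_n(T)\ge0$. Since
$(\rho^n-\rho)(P^n-P)\ge|\rho^n-\rho|^{\gamma+1}$, we conclude that
$\rho^n\to\rho$ in $L^q(\T\times(0,T))$ for all $q<\infty$. Hence $P^n\to P$,
and $(\rho,u)$ is a global weak solution.

\emph{Step 3. Bounds and decay.} Properties \eqref{rho} and \eqref{reg} follow
from weak lower semicontinuity and Lemma \ref{renorm}. For every $t>0$ we have
$\rho^n(t)\rightharpoonup\rho(t)$ in $L^2$ and $u^n(t)\rightharpoonup u(t)$ in
$H^1$. In addition, $\du^n\rightharpoonup\du$ in $L^2(\delta,T;H^1)$, and so
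$\sqrt{\rho^n}\,\du^n\rightharpoonup\sqrt\rho\,\du$ in $L^2(\delta,T;L^2)$ by
Step 2. Thus \eqref{equiv}, \eqref{est1} and \eqref{est2} give
\[
\|\rho-1\|_2^2+W+B^2\le Me^{-\alpha t}\qquad(t\ge1).
\]
The bound for $B$ is first obtained for almost every $t$. By \eqref{mom} it says
that
\[
\Big|\int(G\dv\psi+\mu\omega\curl\psi)\Big|^2\le Me^{-\alpha t}\int\rho|\psi|^2
\quad\text{for all smooth }\psi .
\]
Both sides are continuous in $t$, so the bound holds for every $t\ge1$ when
$\rho\du$ is represented by \eqref{mom}. Finally,
$\|\rho-1\|_s^s\le(2R)^{s-1}\|\rho-1\|_2$. This proves \eqref{decay} with
$K_0=K/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The solutions $(\rho^\nu,u^\nu)$ inherit the bounds that follow from
\eqref{est1}, \eqref{est2}, \eqref{ell} and \eqref{ut} with $\sigma$ replaced by
$\tau$, and these bounds do not depend on $\nu$. Since
$\nu\|\dv u^\nu\|_2^2\le W$, the assertion on $\dv u^\nu$ follows.

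As in Step 1, we obtain \eqref{conv} along a sequence $\nu\to\infty$, and
$\dv u=0$. We may also assume that $G^\nu\rightharpoonup-\pi$ in
$L^2(\delta,T;H^1)$. Passing to the limit in the conservative form of
\eqref{mom} gives \eqref{ins}. By Lemma \ref{renorm},
$\|\rho^\nu(t)\|_2\to\|\rho_0\|_2=\|\rho(t)\|_2$, so the densities converge
strongly. If $\psi$ is smooth and divergence-free, then $G^\nu$ drops out of the
momentum equation tested with $\psi$, and the energy bound gives
\[
\Big|\int(\rho^\nu u^\nu(t)-\rho_0u_0)\cdot\psi\Big|\le C_\psi(t+t^{1/2})
\]
uniformly in $\nu$. This identifies the initial value.

By lower semicontinuity, $t^{1/2}\na u$ and $t(\na^2u,\na\pi,\sqrt\rho\,\du)$
lie in $L^\infty(0,T;L^2)$, while $t^{1/2}(\na^2u,\na\pi,\sqrt\rho\,\du)$ and
$t\na\du$ lie in $L^2(0,T;L^2)$. The statements on $u_t=\du-u\cdot\na u$ in
\eqref{ireg} follow, because \eqref{poin} and Sobolev's inequality give
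$\|u\cdot\na u\|_2\le C\|\na u\|_2\|\na^2u\|_2$ and
$\|\na(u\cdot\na u)\|_2\le C\|\na^2u\|_2^2$.
\end{proof}

\end{document}
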